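\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathrm L}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\Sinf}{\mathfrak S_\infty}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
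\newtheorem{df}[thm]{Definition}
\newtheorem*{rmq}{Remark}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}

\title{Ample generics, hyperfiniteness\\ and complete left-invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the conjecture of Kaïchouh and Le Maître that the full group of an ergodic type III equivalence relation has ample generics only if the relation is hyperfinite. More generally, we determine which non-singular full groups have ample generics, and which countable groups have a generic representation in the full group of an ergodic hyperfinite type III relation. We also show that all type III full groups have the automatic continuity property. Finally, we construct a simple Polish group and a contractible one which have ample generics and a complete left-invariant metric, so that they do not involve $\Sinf$. Every finitely presented group has a generic representation in both of them.
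\end{abstract}

Following Kechris and Rosendal \cite{KR07}, one says that a Polish group $G$ has \textbf{ample generics} when, for each $n$, some orbit of the action of $G$ on $G^n$ by simultaneous conjugation is comeager. More generally, a countable group $\Gamma$ has a \textbf{generic representation} in $G$ when some conjugacy class is comeager in the Polish space $\Hom(\Gamma,G)\subseteq G^\Gamma$. Ample generics is the case of the free groups $\F_n$. Its best known consequence is the \textbf{automatic continuity property}: all homomorphisms from $G$ to separable topological groups are continuous \cite[Thm.~1.10]{KR07}.

The first examples were all closed subgroups of the group $\Sinf$ of permutations of $\N$, and Kechris and Rosendal asked whether this was unavoidable. Malicki \cite{Mal16} and Kaïchouh and Le Maître \cite{KLM15} showed that it is not. The latter found two families of connected examples: the groups $\LL^0(X,\mu,G)$ of measurable maps into a group $G$ with ample generics, and the full groups\footnote{The full group $[\R]$ of a non-singular equivalence relation $\R$ on a standard probability space $(X,\mu)$ consists of the Borel bijections of $X$ that preserve each class. Definitions are recalled in Section~\ref{sec:large}.} of ergodic hyperfinite equivalence relations of type III. They conjectured that hyperfiniteness cannot be dropped \cite[Sec.~5]{KLM15}. Our first result proves this conjecture, and settles the question for every non-singular relation.

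\begin{thmi}[Thm.~\ref{thm:classification}]\label{thmi:classification}
Let $\R$ be a non-singular equivalence relation on $(X,\mu)$, none of whose classes is a singleton\footnote{Singletons can be deleted without changing the full group.}. The following are equivalent.
\begin{enumerate}[(i)]
\item The full group $[\R]$ has ample generics.
\item For some $n\geq 2$, some diagonal conjugacy class in $[\R]^n$ is non-meager.
\item The relation $\R$ is hyperfinite, and it preserves no probability measure absolutely continuous with respect to $\mu$.
\end{enumerate}
\end{thmi}

Thus ample generics characterize hyperfiniteness in type III, and they also occur in type II$_\infty$. The evidence for the conjecture given in \cite{KLM15} was that, by work of Eisenmann and Glasner \cite{EG16}, tuples with finite orbits are dense only in the hyperfinite case. What remained was to rule out a generic tuple with infinite orbits. We do this by a perturbation of very small support which brings long cycles close to most points of these orbits.

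The same tools apply to representations of arbitrary countable groups. Let $\Sub(\Gamma)\subseteq\{0,1\}^\Gamma$ be the compact space of subgroups of $\Gamma$. Glasner, Kitroser and Melleray \cite{GKM16} proved that $\Gamma$ has a generic representation in $\Sinf$ if and only if the isolated points of $\Sub(\Gamma)$ are dense. For full groups the criterion is strictly stronger.

\begin{thmi}[Thm.~\ref{thm:representations}]\label{thmi:representations}
Let $\R$ be ergodic of type II$_\infty$ or III, and let $\Gamma$ be a countable group. Assume that $\R$ is hyperfinite or that $\Gamma$ is amenable. Then $\Gamma$ has a generic representation in $[\R]$ if and only if the isolated subgroups which have finite index in their normalizer are dense in $\Sub(\Gamma)$.
\end{thmi}

Kittrell and Tsankov \cite{KT10} proved automatic continuity for ergodic full groups of type II$_1$. Kaïchouh and Le Maître observed that the proof carries over to the ergodic type III case, and left open the case of arbitrary type III relations \cite[Sec.~5]{KLM15}. Although ample generics now turn out to fail in general, they hold in enough subgroups to answer this second question.

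\begin{thmi}[Thm.~\ref{thm:ac}]\label{thmi:ac}
If $\R$ preserves no probability measure absolutely continuous with respect to $\mu$, then $[\R]$ has the automatic continuity property. In particular, this holds for every type III relation, ergodic or not.
\end{thmi}

The full groups of Theorem~\ref{thmi:classification} all contain $\Sinf$, and their generic tuples are modelled on those of $\Sinf$. This suggests a sharper form of Kechris and Rosendal's question: must a non-trivial Polish group with ample generics \textbf{involve} $\Sinf$, that is, have a closed subgroup which maps continuously onto it? A result in this direction is Wesolek's theorem that no non-trivial locally compact Polish group has a comeager conjugacy class \cite{Wes16}. The same is clearly true of groups with a compatible bi-invariant metric. Both kinds of groups are \textbf{CLI}, meaning that they admit a compatible complete left-invariant metric, and CLI groups never involve $\Sinf$ (see \cite{Gao98,Bec98}). Our last result shows that these two obstructions do not extend to CLI groups, and that the answer is negative.

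\begin{thmi}[Thm.~\ref{thm:cli} and Cor.~\ref{cor:cli}]\label{thmi:cli}
There is a non-trivial simple CLI Polish group $G$ such that, for every finitely presented group $\Gamma$, some conjugacy class is open and dense in $\Hom(\Gamma,G)$ and consists of embeddings with discrete image. In particular $G$ has ample generics, and $\LL^0(X,\mu,G)$ is a contractible CLI group with ample generics. Neither group involves $\Sinf$.
\end{thmi}

To our knowledge, no non-trivial CLI group with ample generics was known before, and neither was any Polish group in which all finitely presented groups have a faithful generic representation. The group $G$ has an open subgroup which is an inverse limit of countable discrete groups. By Wesolek's theorem, ``countable'' cannot be replaced by ``finite'' here.

\section{Large sets}\label{sec:large}

Throughout, $(X,\mu)$ is a standard atomless probability space and $\R$ is a \textbf{non-singular equivalence relation}: it is Borel, its classes are countable, and the saturation of every null set is null. All sets and maps are Borel, and we neglect null sets. By the Feldman--Moore theorem \cite{FM77}, $\R$ is the orbit relation of a countable group of non-singular bijections. It is \textbf{hyperfinite} if it is an increasing union of subrelations with finite classes.

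We write $[[\R]]$ for the set of partial injections of $X$ whose graph lies in $\R$, and $[\R]$ for the \textbf{full group}, made of those which are bijections of $X$. It is a Polish group for the metric $d_u(S,T)=\mu(\{x: S(x)\neq T(x)\})$. The set of points moved by $T$ is denoted by $\supp T$.

\begin{df}
Two subsets of $X$ are \textbf{equivalent} if some element of $[[\R]]$ maps one onto the other. A set is \textbf{large} if it is equivalent to $X$. The relation $\R$ is \textbf{compressible} if $X$ can be partitioned into infinitely many large sets.
\end{df}

We use Hopf's theorem in the following form: \emph{$\R$ is compressible if and only if it preserves no probability measure $\nu\ll\mu$}. It goes back to \cite{Hop32} for a single transformation; in general it is the measured version of Nadkarni's theorem (see \cite[Thm.~4.3.1]{BK96} and \cite[Sec.~2]{DJK94}). In particular, an ergodic relation is compressible exactly when it is of type II$_\infty$ or III.

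Suppose that $\R$ is compressible. Then any two large sets are equivalent, and every large set splits into infinitely many large sets. Hence countably many arbitrary sets can be mapped by elements of $[[\R]]$ to pairwise disjoint subsets of a given large set, leaving a large remainder. Moreover, the measures of the pieces of an infinite partition tend to $0$. So for every finite set $S\subseteq[\R]$, there are large sets $Z$ for which $Z\cup\bigcup_{T\in S}T\inv(Z)$ has arbitrarily small measure.

\begin{lem}\label{lem:large}
Let $\R$ be compressible.
\begin{enumerate}[(1)]
\item A set $A$ is large if and only if it meets almost every class and $\nu(A)=\infty$ for every non-zero invariant $\sigma$-finite measure $\nu\ll\mu$.
\item If a large set is covered by finitely many sets equivalent to subsets of $A$, then $A$ is large. In particular, a set containing a large set is large.
\item The large sets form a $G_\delta$ subset of the measure algebra of $(X,\mu)$.
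\end{enumerate}
\end{lem}
\begin{proof}
The condition in (1) holds for $X$ by compressibility, hence for all large sets. Conversely, let $A$ satisfy it. A probability measure $\nu\ll\mu$ on $A$ preserved by $\R_{\restriction A}$ would extend to an $\R$-invariant $\sigma$-finite measure giving mass $1$ to $A$, so there is none. By Hopf's theorem, $A$ contains infinitely many disjoint sets equivalent to $A$. Since $A$ meets almost every class, $X$ is a countable disjoint union of sets equivalent to subsets of $A$. So $X$ is equivalent to a subset of $A$, and the Schröder--Bernstein argument shows that $A$ is large. Item (2) follows from (1).

For (3), it is enough to check that $A$ is large if and only if $\sup_{g\in[\R]}\mu(g\inv A)=1$, since each function $A\mapsto\mu(g\inv A)$ is continuous. Let $A$ be large, and split it into large sets $A_1$ and $A_2$. If $Z$ is a large set of small measure with large complement, some $g\in[\R]$ maps $X\setminus Z$ onto $A_1$ and $Z$ onto $X\setminus A_1$. So the supremum is $1$. Conversely, if $\mu(g_k\inv A)\to1$, then $A$ meets almost every class. For $\nu$ as in (1), Fatou's lemma along a subsequence gives $\nu(A)=\liminf_k\nu(g_k\inv A)\geq\nu(X)=\infty$.
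\end{proof}

Let $\rho:\R\to(0,\infty)$ be the Radon--Nikodym cocycle, so that $\mu(\psi(E))=\int_E\rho(x,\psi(x))\,d\mu(x)$ for $\psi\in[[\R]]$ and $E\subseteq\dom\psi$. We say that $\psi$ has \textbf{distortion} at most $C$ if $C\inv\leq\rho(x,\psi(x))\leq C$ on $\dom\psi$. The next lemma is a form of Maharam's recurrence theorem \cite{Mah64}. It is needed only for Theorem~\ref{thmi:representations}.

\begin{lem}\label{lem:pairing}
Let $\R$ be ergodic. Every set $D$ has a partition $D=D_0\sqcup D_1$ such that some $\psi\in[[\R]]$ of distortion at most $2$ maps $D_0$ onto $D_1$.
\end{lem}
\begin{proof}
By exhaustion, it suffices to find such a map between two disjoint non-null subsets of any given non-null set $D$. Suppose there is none. By the Feldman--Moore theorem, we may then assume that $\rho(x,y)\notin[1/2,2]$ for all distinct related points $x,y\in D$. Call $y$ heavier than $x$ if $\rho(x,y)>1$. In each class of $\R_{\restriction D}$, every point other than the heaviest one has a next heavier point. This defines an element of $[[\R]]$ which at least doubles measures. It maps the union of the classes without a heaviest point into itself, so this union is null. The heaviest points therefore form a non-null set meeting each class at most once. This is impossible, as $\R$ is ergodic and $\mu$ is atomless.
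\end{proof}

\section{Actions whose conjugacy class is non-meager}

Let $\Gamma$ be a countable group. We view $\alpha\in\Hom(\Gamma,[\R])$ as an action on $X$, with orbit relation $\R_\alpha\subseteq\R$. For $\psi\in[[\R]]$ and $x\in\dom\psi$, put
$$\Gamma_\alpha^\psi(x)=\{\gamma\in\Gamma:\alpha(\gamma)x=\psi(x)\}.$$
When $\psi$ is the identity, this is the stabilizer $\Stab_\alpha(x)$. The following lemma underlies our negative results in the compressible case. The first step of its proof comes from Effros' theorem \cite{Eff65}.

\begin{lem}\label{lem:rigidity}
Suppose that the conjugacy class of $\alpha\in\Hom(\Gamma,[\R])$ is non-meager, and let $\eps>0$. There is an open neighborhood $\U$ of $\alpha$, contained in the closure of this class, such that for all $\beta\in\U$, all $C\geq1$ and all $\psi\in[[\R]]$ of distortion at most $C$,
\begin{equation}\label{eq:rigidity}
\mu(\{x\in\dom\psi:\Gamma_\beta^\psi(x)\neq\Gamma_\alpha^\psi(x)\})\leq(1+C)\eps.
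\end{equation}
In particular, $\Stab_\beta=\Stab_\alpha$ outside a set of measure at most $2\eps$.
\end{lem}
\begin{proof}
Let $V=\{g\in[\R]:\mu(\supp g)<\eps/2\}$. Countably many left translates of $V$ cover $[\R]$, so $V\cdot\alpha$ is dense in some non-empty open set $\mathcal W$. Pick $g_0\in V$ with $g_0\cdot\alpha\in\mathcal W$, and let $\U=g_0\inv\cdot\mathcal W$. This is an open neighborhood of $\alpha$ contained in the closure of $V^2\cdot\alpha$.

Let $\beta=g\alpha g\inv$ with $g\in V^2$. If $g$ fixes both $x$ and $\psi(x)$, then $\Gamma_\beta^\psi(x)=\Gamma_\alpha^\psi(x)$. As $\mu(\supp g)<\eps$, this gives (\ref{eq:rigidity}) for such $\beta$. Finally, (\ref{eq:rigidity}) is a closed condition on $\beta$. Indeed, its left-hand side is the supremum, over all finite sets $F\subseteq\Gamma$, of the continuous functions $\beta\mapsto\mu(\{x:\Gamma_\beta^\psi(x)\cap F\neq\Gamma_\alpha^\psi(x)\cap F\})$.
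\end{proof}

\section{\texorpdfstring{$[\R]$}{[R]} has ample generics only if \texorpdfstring{$\R$}{R} is hyperfinite}

In this section we prove that (ii) implies (iii) in Theorem~\ref{thmi:classification}. We identify $[\R]^n$ with $\Hom(\F_n,[\R])$. Invariant probability measures are easily disposed of.

\begin{lem}\label{lem:invariant}
Suppose that no class of $\R$ is a singleton and that $\R$ preserves a probability measure $\nu\ll\mu$. Then for all $n\geq1$, every diagonal conjugacy class in $[\R]^n$ is nowhere dense.
\end{lem}
\begin{proof}
The function $f(T)=\nu(\supp T)$ is continuous and conjugation-invariant. It is thus enough to show that it is not constant near any $T\in[\R]$.

If $f(T)>0$, there are sets $A$ of arbitrarily small measure with $\nu(A)>0$ and $A\cap T(A)=\emptyset$. Let $U$ be the involution equal to $T$ on $A$, to $T\inv$ on $T(A)$, and to the identity elsewhere. Then $UT$ is close to $T$ and $\supp(UT)\subseteq\supp T\setminus A$, so $f(UT)<f(T)$.

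If $f(T)=0$, take $T'\in[\R]$ with $f(T')>0$, which exists since no class is a singleton. The same construction applied to $T'$ yields involutions $U$ arbitrarily close to the identity with $f(UT)=f(U)>0$.
\end{proof}

The next lemma makes room for our perturbations.

\begin{lem}\label{lem:room}
Let $\R$ be compressible, let $T_1,T_2\in[\R]$, and let $M\subseteq X$ have measure less than $\delta$. There are a set $B\supseteq M$ of measure less than $\delta$ and a set $A\subseteq B\cap T_1(B)\cap T_2(B)$ such that $A$, $B\setminus A$, $T_1(B)\setminus A$ and $T_2(B)\setminus A$ are all large.
\end{lem}
\begin{proof}
Choose a large set $Z$ such that $B=M\cup Z\cup T_1\inv(Z)\cup T_2\inv(Z)$ has measure less than $\delta$. Split $Z$ into two large sets and let $A$ be one of them. The other one is contained in $B\setminus A$, $T_1(B)\setminus A$ and $T_2(B)\setminus A$.
\end{proof}

We can now carry out the main step.

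\begin{prop}\label{prop:finite}
Let $\R$ be compressible and let $n\geq2$. If the conjugacy class of $\alpha=(T_1,\dots,T_n)\in[\R]^n$ is non-meager, then almost every $\alpha$-orbit is finite.
\end{prop}
\begin{proof}
Assume that the union of the infinite orbits has measure $4\eps>0$. Let $\U$ be given by Lemma~\ref{lem:rigidity}. Fix $\delta>0$ such that $\U$ contains every tuple which agrees with $\alpha$ outside a set of measure less than $\delta$. For a tuple $\beta=(S_1,\dots,S_n)$, let $d_\beta$ be the distance in the graph which joins each $x$ to the points $S_i^{\pm1}(x)$.

By the marker lemma \cite[Lem.~6.7]{KM04}, some set $M$ of measure less than $\delta$ meets every infinite $\alpha$-orbit. Choose $r\in\N$ such that
$$M_r=\{x\in X: d_\alpha(x,M)\leq r\}$$
has measure greater than $3\eps$. For $\ell\geq1$, let $Y_\ell(\beta)$ be the set of points at $d_\beta$-distance at most $r+1$ from an $S_1$-orbit of cardinality $\ell$. Whether $x$ lies in $Y_\ell(\beta)$ depends only on $\Stab_\beta(x)$, because this subgroup determines the orbit of $x$ as a pointed $\F_n$-set. Balls are finite, so each point lies in only finitely many of the sets $Y_\ell(\alpha)$. We may thus fix $\ell$ with $\mu(Y_\ell(\alpha))<\eps$.

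Take $A$ and $B$ as in Lemma~\ref{lem:room}. We define $\beta=(S_1,\dots,S_n)$ as follows. Let $S_i=T_i$ for $i\geq3$, and let $S_1=T_1$ and $S_2=T_2$ outside $B$. On $B$ we use the fact that large sets are pairwise equivalent:
\begin{itemize}
\item $S_1$ maps $B\setminus A$ onto $T_1(B)\setminus A$. It maps $A$ onto itself with all orbits of cardinality $\ell$, by permuting cyclically the pieces of a partition of $A$ into $\ell$ large sets.
\item $S_2$ maps $B\setminus A$ onto $A$, and $A$ onto $T_2(B)\setminus A$.
\end{itemize}
Then $S_i(B)=T_i(B)$ for all $i$, so each $S_i$ belongs to $[\R]$, and $\beta\in\U$.

We claim that $d_\beta(x,B)\leq d_\alpha(x,B)$ for all $x$. Consider a shortest $\alpha$-path $x=x_0,\dots,x_k$ from $x$ to $B$, with $k\geq1$. The points $x_0,\dots,x_{k-1}$ lie outside $B$, so they also form a $\beta$-path. If $x_k=T_i(x_{k-1})$, then $x_k=S_i(x_{k-1})$. Otherwise, for some $i$ we have $x_{k-1}=T_i(x_k)\in T_i(B)=S_i(B)$. In both cases $x_{k-1}$ is $\beta$-adjacent to $B$, which proves the claim.

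Now $B$ contains $M$, and every point of $B$ is at $d_\beta$-distance at most $1$ from $A$. Hence $M_r\subseteq Y_\ell(\beta)$. It follows that $\Stab_\beta(x)\neq\Stab_\alpha(x)$ for all $x\in M_r\setminus Y_\ell(\alpha)$. This set has measure greater than $2\eps$, which contradicts Lemma~\ref{lem:rigidity}.
\end{proof}

The second step is a local version of the criterion of Eisenmann and Glasner mentioned in the introduction.

\begin{prop}\label{prop:hyperfinite}
Let $\R$ be compressible and let $n\geq2$. If some diagonal conjugacy class in $[\R]^n$ is non-meager, then $\R$ is hyperfinite.
\end{prop}
\begin{proof}
Let $\alpha=(T_1,\dots,T_n)$ belong to such a class. By Lemma~\ref{lem:rigidity} and Proposition~\ref{prop:finite}, there is $\delta>0$ such that every tuple which agrees with $\alpha$ outside a set of measure less than $\delta$ is a limit of tuples with finite orbits. Take $A$ and $B$ as in Lemma~\ref{lem:room}, with $M=\emptyset$.

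The relation $\R_{\restriction A}$ is generated by two elements $U_1,U_2$ of its full group. To see this, partition $A$ into large sets $(A_k)_{k\in\Z}$, and let $U_1$ map each $A_k$ onto $A_{k+1}$. Choose elements $(g_k)_{k\in\Z}$ of $[\R_{\restriction A_0}]$ which generate $\R_{\restriction A_0}$, and let $U_2=U_1^kg_kU_1^{-k}$ on $A_k$.

For $i=1,2$, let $S_i\in[\R]$ agree with $T_i$ outside $B$ and with $U_i$ on $A$, and let it map $B\setminus A$ onto $T_i(B)\setminus A$. Put $S_i=T_i$ for $i\geq3$. There are tuples $\beta_k=(S_{1,k},\dots,S_{n,k})$ with finite orbits such that $\sum_{i,k}d_u(S_{i,k},S_i)<\infty$. The relations $\mathcal F_m=\bigcap_{k\geq m}\R_{\beta_k}$ form an increasing sequence of subrelations of $\R$ with finite classes. By the Borel--Cantelli lemma, their union contains $(x,S_i(x))$ for all $i$ and almost all $x$, so it contains $\R_{\restriction A}$. Thus $\R_{\restriction A}$ is hyperfinite. Since $A$ is large, $\R$ is isomorphic to $\R_{\restriction A}$.
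\end{proof}

\section{Generic representations of countable groups}

In this section $\Gamma$ is a countable group. Let $\I(\Gamma)$ be the set of isolated points $\Lambda$ of $\Sub(\Gamma)$ which have finite index in their normalizer $N(\Lambda)$. This set is countable and conjugation-invariant. The index of an isolated subgroup in its normalizer already plays a role in \cite{GKM16}, where it governs the multiplicities in the generic permutation representation.

\begin{df}
Let $\R$ be compressible, and let $\D\subseteq\Sub(\Gamma)$ be countable and conjugation-invariant. An action $\beta\in\Hom(\Gamma,[\R])$ is a \textbf{$\D$-model} if almost every stabilizer belongs to $\D$ and if, for every $\Lambda\in\D$, there is a large set $D_\Lambda$ of points with stabilizer $\Lambda$ which meets exactly once each orbit isomorphic to $\Gamma/\Lambda$.
\end{df}

We approximate a hyperfinite action by cutting its orbits into finite pieces, as is done in the measure-preserving setting (see \cite{Ele12}). Compressibility allows us to complete each piece to a whole orbit inside a set of small measure.

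\begin{lem}\label{lem:models}
Let $\R$ be compressible, and assume that $\R$ is hyperfinite or that $\Gamma$ is amenable. Let $\D\subseteq\Sub(\Gamma)$ be countable, dense and conjugation-invariant. Then the $\D$-models form a single conjugacy class, which is dense in $\Hom(\Gamma,[\R])$.
\end{lem}
\begin{proof}
Conjugates of $\D$-models are $\D$-models. Let $\beta$ and $\beta'$ be $\D$-models, with associated sets $D_\Lambda$ and $D'_\Lambda$. For one $\Lambda$ in each conjugacy class contained in $\D$, choose $\psi_\Lambda\in[[\R]]$ mapping $D_\Lambda$ onto $D'_\Lambda$. The formula $g(\beta(\gamma)x)=\beta'(\gamma)\psi_\Lambda(x)$, for $x\in D_\Lambda$, defines an element of $[\R]$ which conjugates $\beta$ to $\beta'$.

To prove density, fix $\alpha\in\Hom(\Gamma,[\R])$, a finite set $S\subseteq\Gamma$ containing $1$, and $\eps>0$. The relation $\R_\alpha$ is hyperfinite, either as a subrelation of $\R$ or by the Connes--Feldman--Weiss theorem \cite{CFW81}. So there are a subrelation $\mathcal F\subseteq\R_\alpha$ with finite classes and a large set $Z$ such that
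$$Y=\{y\in X:\alpha(s)y\notin Z\text{ and }(y,\alpha(s)y)\in\mathcal F\text{ for all }s\in S\}$$
has measure greater than $1-\eps$.

Choose a set meeting each class of $\mathcal F_{\restriction X\setminus Z}$ exactly once. Partition it into countably many sets $E_j$, each equipped with a finite set $K_j\subseteq\Gamma$, so that
\begin{itemize}
\item for $x\in E_j$, the map $k\mapsto\alpha(k)x$ is a bijection from $K_j$ onto the $\mathcal F_{\restriction X\setminus Z}$-class of $x$;
\item the set $\Stab_\alpha(x)\cap K_j\inv SK_j$ does not depend on $x\in E_j$.
\end{itemize}
As $\D$ is dense, some $\Lambda_j\in\D$ has this same intersection with $K_j\inv SK_j$. For $x\in E_j$, $s\in S$ and $k,k'\in K_j$, we then have
\begin{equation}\label{eq:local}
\alpha(sk)x=\alpha(k')x\iff sk\Lambda_j=k'\Lambda_j.
\end{equation}
In particular, the cosets $k\Lambda_j$ for $k\in K_j$ are distinct.

We now define maps $\varphi_{j,c}\in[[\R]]$ with domain $E_j$, for $c\in\Gamma/\Lambda_j$. If $k\in K_j$, let $\varphi_{j,k\Lambda_j}$ be the restriction of $\alpha(k)$. The ranges of these maps partition $X\setminus Z$. Choose the remaining maps $\varphi_{j,c}$ with pairwise disjoint ranges in $Z$, leaving a large remainder $Z'$. Finally, for each $\Lambda\in\D$ add a new index $j$ with $E_j=X$ and $\Lambda_j=\Lambda$. Choose the maps $\varphi_{j,c}$ for all the new indices so that their ranges partition $Z'$.

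The ranges of all these maps partition $X$, so the formula
$$\beta(\gamma)\varphi_{j,c}(x)=\varphi_{j,\gamma c}(x)$$
defines an element of $\Hom(\Gamma,[\R])$ with stabilizers in $\D$. Given $\Lambda\in\D$, choose a coset $c_j$ with stabilizer $\Lambda$ for each $j$ such that $\Lambda_j$ is conjugate to $\Lambda$. The union of the ranges of the maps $\varphi_{j,c_j}$ is large thanks to the new indices, and it can serve as $D_\Lambda$. So $\beta$ is a $\D$-model. By (\ref{eq:local}), $\beta(s)$ and $\alpha(s)$ agree on $Y$ for all $s\in S$.
\end{proof}

\begin{prop}\label{prop:generic}
Let $\R$ be compressible, and assume that $\R$ is hyperfinite or that $\Gamma$ is amenable. If $\I(\Gamma)$ is dense in $\Sub(\Gamma)$, then the $\I(\Gamma)$-models form a comeager conjugacy class in $\Hom(\Gamma,[\R])$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:models}, we need only show that they form a $G_\delta$ set. For $\Lambda\in\I(\Gamma)$, put $X_\Lambda(\beta)=\{x:\Stab_\beta(x)=\Lambda\}$. We claim that $\beta$ is an $\I(\Gamma)$-model if and only if
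\begin{enumerate}[(1)]
\item $\sum_{\Lambda\in\I(\Gamma)}\mu(X_\Lambda(\beta))=1$, and
\item $X_\Lambda(\beta)$ is large for every $\Lambda\in\I(\Gamma)$.
\end{enumerate}
These conditions are clearly necessary. Conversely, assume that they hold. The finite group $N(\Lambda)/\Lambda$ acts freely on $X_\Lambda(\beta)$, and its orbits are the traces of the $\beta$-orbits isomorphic to $\Gamma/\Lambda$. A fundamental domain for this action is large by Lemma~\ref{lem:large}(2), so it can serve as $D_\Lambda$.

An isolated subgroup is determined by its intersection with some finite subset of $\Gamma$. Hence each map $\beta\mapsto X_\Lambda(\beta)$ is continuous into the measure algebra. So (1) is a $G_\delta$ condition, and so is (2) by Lemma~\ref{lem:large}(3).
\end{proof}

Theorem~\ref{thmi:classification} now follows.

\begin{thm}\label{thm:classification}
Suppose that no class of $\R$ is a singleton. If $\R$ is hyperfinite and compressible, then $[\R]$ has ample generics. Otherwise, for every $n\geq2$, all diagonal conjugacy classes in $[\R]^n$ are meager.
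\end{thm}
\begin{proof}
Finite index subgroups of $\F_n$ are finitely generated and are contained in only finitely many subgroups. They are thus isolated, and belong to $\I(\F_n)$. By M.~Hall's theorem \cite{Hal49}, every finitely generated subgroup of $\F_n$ is an intersection of finite index subgroups, so the latter are dense in $\Sub(\F_n)$. Proposition~\ref{prop:generic} now gives the first assertion. The second one follows from Hopf's theorem, Lemma~\ref{lem:invariant} and Proposition~\ref{prop:hyperfinite}.
\end{proof}

\begin{rmq}
In type III, the first assertion is the theorem of \cite{KLM15}. It is noted there that in type II$_\infty$, the invariant measure of the union of the orbits of a given size is a conjugacy invariant. This causes no harm, because it is generically infinite.
\end{rmq}

We turn to the converse of Proposition~\ref{prop:generic}. When $N(\Lambda)/\Lambda$ is infinite, two orbits isomorphic to $\Gamma/\Lambda$ can be merged by a small perturbation, and this is incompatible with Lemma~\ref{lem:rigidity}.

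\begin{thm}\label{thm:representations}
Let $\R$ be ergodic and compressible, and assume that $\R$ is hyperfinite or that $\Gamma$ is amenable. If $\I(\Gamma)$ is dense in $\Sub(\Gamma)$, then $\Gamma$ has a generic representation in $[\R]$. Otherwise, all conjugacy classes in $\Hom(\Gamma,[\R])$ are meager.
\end{thm}
\begin{proof}
In view of Proposition~\ref{prop:generic}, we take an action $\alpha$ with non-meager conjugacy class and show that $\I(\Gamma)$ is dense.

\emph{Almost every stabilizer of $\alpha$ is isolated.} Let $\D$ be countable, dense and conjugation-invariant. Every neighborhood of $\alpha$ contains a $\D$-model, so Lemma~\ref{lem:rigidity} shows that $\Stab_\alpha(x)\in\D$ almost everywhere. If $\Lambda\in\D$ is not isolated, its conjugacy class is meager in $\Sub(\Gamma)$, hence disjoint from some other countable dense conjugation-invariant set $\D'$. The same argument applied to $\D'$ shows that $\Lambda$ is almost never a stabilizer.

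\emph{Almost every stabilizer of $\alpha$ has finite index in its normalizer.} Suppose not. Then there is $\Lambda\in\D$ with $N(\Lambda)/\Lambda$ infinite such that the union of the $\alpha$-orbits isomorphic to $\Gamma/\Lambda$ has measure $a>0$. Let $\eps=a/200$, let $\U$ be given by Lemma~\ref{lem:rigidity}, and let $\beta\in\U$ be a $\D$-model. The union $Y$ of the $\beta$-orbits isomorphic to $\Gamma/\Lambda$ has measure at least $a-2\eps>a/2$. Let $D=D_\Lambda$ be the set associated with $\beta$. For $c=\gamma\Lambda$ and $x\in D$, write $c\cdot x=\beta(\gamma)x$. This identifies $Y$ with $\Gamma/\Lambda\times D$.

Let $K\subseteq\Gamma/\Lambda$ be a finite set such that $\mu(K\cdot D)>a/2$. Partition $D$ into countably many sets, on each of which every function $x\mapsto\rho(x,c\cdot x)$ with $c\in K$ varies by a factor of at most $2$. Applying Lemma~\ref{lem:pairing} to each of these sets, we get a partition $D=D_0\sqcup D_1$ and a map $\psi$ from $D_0$ onto $D_1$. By the cocycle identity, the map
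$$\Psi:K\cdot D_0\to K\cdot D_1,\qquad c\cdot x\mapsto c\cdot\psi(x)$$
has distortion at most $4$. In particular $\mu(\dom\Psi)\geq\mu(K\cdot D)/5>a/10$.

The infinite group $N(\Lambda)/\Lambda$ acts freely on $\Gamma/\Lambda$ on the right, so it contains an element $w$ with $Kw\cap K=\emptyset$. Let $h\in[\R]$ be the involution which exchanges $c\cdot\psi(x)$ with $cw\cdot x$ for all $c\in K$ and $x\in D_0$, and which fixes all other points. Put $\beta'=h\beta h$.

For $s\in\Gamma$, the maps $\beta'(s)$ and $\beta(s)$ agree outside $Y$. They also agree at $c\cdot x$ whenever $x\in D$ and both $c$ and $sc$ lie in $K$. For $x\in D_0$ this is because $h$ fixes $K\cdot D_0$, and for $x\in D_1$ it is because $s(cw)=(sc)w$. These points exhaust $Y$ as $K$ increases to $\Gamma/\Lambda$. So if $K$ was chosen large enough, then $\beta'\in\U$.

For $y=c\cdot x\in\dom\Psi$, the point $\Psi(y)=h(cw\cdot x)$ lies in the $\beta'$-orbit of $h(y)=y$. It does not lie in the $\beta$-orbit of $y$, as $x$ and $\psi(x)$ are distinct points of $D$. So $\Gamma_{\beta'}^\Psi$ and $\Gamma_\beta^\Psi$ differ on all of $\dom\Psi$. But by (\ref{eq:rigidity}), each of them differs from $\Gamma_\alpha^\Psi$ on a set of measure at most $5\eps$. Hence $a/10<10\eps=a/20$, a contradiction.

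\emph{Conclusion.} Let $O\subseteq\Sub(\Gamma)$ be clopen and non-empty. The set of actions $\beta$ such that $\mu(\{x:\Stab_\beta(x)\in O\})>0$ is open and conjugation-invariant. It is dense, since it contains the $\D$-models. It therefore meets the class of $\alpha$, and so contains $\alpha$. By the first two steps, $O$ meets $\I(\Gamma)$.
\end{proof}

\begin{rmq}
The criterion holds for every finitely generated group whose finitely generated subgroups are intersections of finite index subgroups, for instance for polycyclic groups and surface groups. It fails for the Prüfer group $\Z[1/p]/\Z$, whose isolated subgroups are its finite subgroups. These are dense, so this group has a generic representation in $\Sinf$, but it has none in any ergodic type III full group.
\end{rmq}

\section{Automatic continuity for type III full groups}

Every $T\in[\R]$ is a product of three elements of $[\R]$ of order at most $2$ which are supported in $\supp T$. This is Ryzhikov's theorem \cite{Ryz85} (see also \cite[382M]{Fre02}), applied in the full group of $\R_{\restriction\supp T}$. We use it to move any null sequence into subgroups with ample generics.

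\begin{thm}\label{thm:ac}
If $\R$ is compressible, then every homomorphism $\theta$ from $[\R]$ to a separable topological group is continuous.
\end{thm}
\begin{proof}
Suppose that a subrelation $\mathcal S\subseteq\R$ has infinite classes and admits a transversal, that is, a set meeting each class exactly once. Then $\mathcal S$ is hyperfinite and compressible. By Theorem~\ref{thm:classification} and \cite[Thm.~1.10]{KR07}, the restriction of $\theta$ to $[\mathcal S]$ is continuous.

Let $T_j\to1$ in $[\R]$. We must show that $\theta(T_j)\to1$, and by Ryzhikov's theorem we may assume that $T_j^2=1$. Partition $X$ into three large sets. Each pair $\{x,T_j(x)\}$ misses one of them, so $T_j$ is the product of three of its restrictions to invariant sets, the $i$-th of which fixes the $i$-th large set pointwise. We may thus also assume that all the $T_j$ are supported in the same large set $P$, whose complement is large.

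Partition $X\setminus P$ into large sets $(L_j)_{j\in\N}$, and let $\varphi_j\in[[\R]]$ map $P$ onto $L_j$. The relation $\mathcal S$ generated by the maps $\varphi_j$ has infinite classes and admits $P$ as a transversal. Let $V_j\in[\mathcal S]$ exchange $x$ and $\varphi_j(x)$ for $x\in\supp T_j$, and fix all other points. Since $\mu(L_j)\to0$, we have $V_j\to1$, so $\theta(V_j)\to1$.

The involution $U_j=V_jT_jV_j$ is supported in $L_j$. These involutions therefore generate a relation $\mathcal F$ on $X\setminus P$ whose classes have at most two elements. A transversal $D$ for $\mathcal F$ is large by Lemma~\ref{lem:large}(2). Partition $P$ into large sets $(P_m)_{m\in\N}$, and let $\psi_m\in[[\R]]$ map $D$ onto $P_m$. The relation $\mathcal S'$ generated by $\mathcal F$ and the maps $\psi_m$ has infinite classes and admits $D$ as a transversal. As $U_j\to1$ in $[\mathcal S']$, we get $\theta(U_j)\to1$. Hence $\theta(T_j)=\theta(V_j)\theta(U_j)\theta(V_j)\to1$.
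\end{proof}

\section{Ample generics without \texorpdfstring{$\Sinf$}{S infinity}}

This section is independent of the previous ones. We build the group of Theorem~\ref{thmi:cli} from a sequence of countable groups, each of which is a quotient of a subgroup of the next. The result is an increasing union of open subgroups, like the locally compact group with a dense conjugacy class found by Akin, Glasner and Weiss \cite{AGW08}.

We rely on the theorem of Higman, Neumann and Neumann \cite{HNN49}: given a family of isomorphisms between subgroups of a group $P$, the group $P$ embeds in its \textbf{HNN extension}, obtained by adding for each isomorphism a new generator which implements it by conjugation.

Fix a countable family $\mathcal C$ of finitely generated groups containing all the $\F_n$, $n\geq1$. For instance, $\mathcal C$ may contain one copy of each finitely presented group.

\begin{lem}\label{lem:step}
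For every countable group $Q$, there are countable groups $Q\leq P\leq Q'$ and a retraction $\pi:P\to Q$ such that the following hold for all $\Gamma\in\mathcal C$.
\begin{enumerate}[(a)]
\item Every homomorphism $\Gamma\to Q$ is of the form $\pi\lambda$ for some injective homomorphism $\lambda:\Gamma\to P$.
\item If $\lambda,\lambda'\in\Hom(\Gamma,P)$ and if $\pi\lambda=\pi\lambda'$ is injective, then $\lambda$ and $\lambda'$ are conjugate by an element of $\ker\pi$.
\item Any two injective homomorphisms $\Gamma\to P$ are conjugate in $Q'$.
\item There is $z\in Q'$ such that $xzx\inv z\inv$ has infinite order for all $x\in P\setminus\{1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with $P^{0}=Q\times\bigoplus_{\Gamma\in\mathcal C}\Gamma$, and let $\pi$ be the first projection. This ensures (a). Suppose that $P^{i}$ and $\pi:P^{i}\to Q$ have been defined. There are countably many pairs $(\lambda,\lambda')$ as in (b) with values in $P^{i}$, and each consists of injective maps. Let $P^{i+1}$ be the HNN extension of $P^{i}$ which has, for each such pair, a new generator $t$ with $t\lambda(\gamma)t\inv=\lambda'(\gamma)$ for all $\gamma$. Since $\pi\lambda=\pi\lambda'$, we may extend $\pi$ by sending all the new generators to $1$.

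The group $P=\bigcup_iP^{i}$ satisfies (b), because the groups in $\mathcal C$ are finitely generated. One more HNN extension gives (c). Let $Q'$ be the free product of this extension with an infinite cyclic group $\langle z\rangle$. Then (d) holds.
\end{proof}

Starting from $Q_0=\{1\}$ and applying the lemma repeatedly, we get groups $Q_j\leq P_j\leq Q_{j+1}$ and retractions $\pi_j:P_j\to Q_j$. For $k\in\N$, consider the group
$$G_k=\Big\{(x_j)_{j\geq k}\in\prod_{j\geq k}Q_j:\ x_{j+1}\in P_j\text{ and }\pi_j(x_{j+1})=x_j\text{ for all }j\geq k\Big\}.$$
It is closed in a product of countable discrete groups, so it is Polish and has a compatible complete bi-invariant metric. Forgetting the $k$-th coordinate identifies $G_k$ with the open subgroup of $G_{k+1}$ defined by $x_{k+1}\in P_k$. We let
$$G=\bigcup_{k\in\N}G_k,$$
with the group topology for which each $G_k$ is an open subgroup. As $G_0$ has countable index, $G$ is Polish.

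Let $p_k:G_k\to Q_k$ be the $k$-th coordinate map. The subgroups $N_k=\ker p_k$ decrease and form a basis of neighborhoods of the identity. Since the maps $\pi_j$ are retractions, constant sequences give a copy of $Q_k$ in $G_k$ on which $p_k$ is the identity.

\begin{thm}\label{thm:cli}
The group $G$ is CLI and simple. For every $\Gamma\in\mathcal C$, the set
$$\mathcal O_\Gamma=\{\alpha\in\Hom(\Gamma,G):\text{ for some }k,\ \alpha(\Gamma)\subseteq G_k\text{ and }p_k\alpha\text{ is injective}\}$$
is open and dense, is a single conjugacy class, and consists of embeddings with discrete image. In particular, $G$ is non-trivial and has ample generics.
\end{thm}
\begin{proof}
A sequence which is Cauchy for a compatible left-invariant metric eventually stays in one left coset of $G_0$, hence it converges. So $G$ is CLI.

Since $\Gamma$ is finitely generated, every $\alpha\in\Hom(\Gamma,G)$ takes values in $G_k$ for all large $k$. We then write $\alpha_k=p_k\alpha$. As $\alpha_k=\pi_k\alpha_{k+1}$, the injectivity of $\alpha_k$ implies that of $\alpha_j$ for all $j\geq k$. It follows that $\mathcal O_\Gamma$ is conjugation-invariant. If $\alpha_k$ is injective, then $\alpha$ is injective and $\alpha(\Gamma)\cap N_k=\{1\}$, so $\alpha(\Gamma)$ is discrete.

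The sets $\{\beta:\beta(\Gamma)\subseteq G_k\text{ and }\beta_k=\alpha_k\}$, for large $k$, form a basis of neighborhoods of $\alpha$. This shows that $\mathcal O_\Gamma$ is open. To see that it is dense, use (a) to lift $\alpha_k$ to an injective homomorphism $\lambda:\Gamma\to P_k\leq Q_{k+1}$. Through constant sequences, $\lambda$ defines $\beta\in\Hom(\Gamma,G)$ with values in $G_k$, such that $\beta_k=\alpha_k$ and $\beta_{k+1}=\lambda$. Thus $\beta\in\mathcal O_\Gamma$.

Now let $\alpha,\beta\in\mathcal O_\Gamma$, and take $k$ such that $\alpha_k$ and $\beta_k$ are both defined and injective. We construct elements $t_j\in Q_j$, for $j\geq k+1$, such that
$$t_j\alpha_jt_j\inv=\beta_j,\qquad t_{j+1}\in P_j,\qquad\pi_j(t_{j+1})=t_j.$$
The maps $\alpha_{k+1}$ and $\beta_{k+1}$ are injective with values in $P_k$, so (c) provides $t_{k+1}$. Suppose that $t_j\in Q_j\leq P_j$ has been found. Then $t_j\alpha_{j+1}t_j\inv$ and $\beta_{j+1}$ are two lifts to $P_j$ of the injective homomorphism $\beta_j$. By (b), some $u\in\ker\pi_j$ conjugates the first to the second, and we put $t_{j+1}=ut_j$. The sequence $t=(t_j)$ is an element of $G_{k+1}$, and $t\alpha t\inv=\beta$. So $\mathcal O_\Gamma$ is a single conjugacy class.

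Finally, let $H$ be a normal subgroup of $G$ containing some $x\neq1$. For large $k$ we have $x\in G_k$ and $x_{k+1}\in P_k\setminus\{1\}$. Let $z\in Q_{k+1}\leq G_{k+1}$ be given by (d). The image of $xzx\inv z\inv\in H$ under $p_{k+1}$ has infinite order, so this element belongs to $\mathcal O_\Z\subseteq\Hom(\Z,G)=G$. Thus $H$ contains a dense open set, and so $H=G$.
\end{proof}

Kaïchouh and Le Maître showed that if a continuous action of a Polish group $G$ on a Polish space $Y$ has a comeager orbit, then the same is true of the action of the contractible group $\LL^0(X,\mu,G)$ on $\LL^0(X,\mu,Y)$ \cite[Sec.~1 and 2]{KLM15}. This gives a connected example.

\begin{cor}\label{cor:cli}
The contractible Polish group $\LL^0(X,\mu,G)$ is CLI, and every $\Gamma\in\mathcal C$ has a generic representation in it. In particular, it has ample generics. Neither $G$ nor $\LL^0(X,\mu,G)$ involves $\Sinf$.
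\end{cor}
\begin{proof}
Let $d\leq1$ be a compatible complete left-invariant metric on $G$. Then $(f,g)\mapsto\int d(f(x),g(x))\,d\mu(x)$ is such a metric on $\LL^0(X,\mu,G)$. Next, $\Hom(\Gamma,\LL^0(X,\mu,G))$ is equivariantly homeomorphic to $\LL^0(X,\mu,\Hom(\Gamma,G))$, so the result just quoted applies. Finally, closed subgroups and Polish quotients of CLI groups are CLI, whereas $\Sinf$ is not \cite{Gao98}.
\end{proof}

\section{Further remarks}

Let $\R$ be ergodic of type III. Giordano and Pestov \cite{GP07} showed that $[\R]$ is amenable if and only if $\R$ is hyperfinite. By Theorem~\ref{thmi:classification}, amenability and ample generics are thus equivalent for these groups. When they fail, $[\R]$ still has a comeager conjugacy class, as noted in \cite{KLM15}. By Theorem~\ref{thmi:representations}, it even has a generic commuting $n$-tuple for every $n$, although it has no generic pair.

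Theorem~\ref{thmi:representations} says nothing when $\Gamma$ is non-amenable and $\R$ is not hyperfinite. In this situation we have only treated the free groups $\F_n$, and we do not have a general criterion. Likewise, Theorem~\ref{thmi:ac} does not address non-ergodic relations of type II$_1$.

The family $\mathcal C$ in Theorem~\ref{thm:cli} has to be countable for our construction to work. We leave open whether there is a single Polish group in which every finitely generated group has a faithful generic representation.

\end{document}
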